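\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\grad}{\boldsymbol{\nabla}}
\newcommand{\dV}{\,{\rm d}V_F}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ct}{{\bf ct}_c}
\newcommand{\Dc}{{\bf D}_c}
\newcommand{\Rc}{{\bf R}_c}

\begin{document}

\begin{center}{\large\sc
Rellich Inequalities on Finsler-Hadamard Manifolds\\ without the Green-Deflection Constraint}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize \noindent Krist\'aly and Repov\v s proved sharp Rellich inequalities on $n$-dimensional Finsler-Hadamard manifolds with vanishing mean covariation, for test functions whose Green-deflection is zero. We remove this nonlinear constraint, and enlarge the curvature remainder, whenever the uniformity constant is at most $(n-2)^2/4$. On Minkowski spaces no bound is needed. This disproves their rigidity conjecture. For some negative powers of the distance as weights, we show that the unconstrained inequality can fail. We also find the optimal constant of the Rellich inequality with a gradient term in the missing dimensions $n=5,6,7$. It is $4(n-4)$ rather than $n^2/4$, already in the class of Riemannian Cartan-Hadamard manifolds.}
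\end{abstract}

\section{Introduction and main results}

For $n\geq 5$ and $u\in C_0^\infty(\mathbb R^n)$, Hardy's inequality has two classical second-order companions,
\begin{equation}\label{eucl-1}
\int_{\mathbb R^n}(\Delta u)^2\dd x\geq \frac{n^2(n-4)^2}{16}\int_{\mathbb R^n}\frac{u^2}{|x|^4}\dd x,
\end{equation}
\begin{equation}\label{eucl-2}
\int_{\mathbb R^n}(\Delta u)^2\dd x\geq \frac{n^2}{4}\int_{\mathbb R^n}\frac{|\nabla u|^2}{|x|^2}\dd x.
\end{equation}
The first is due to Rellich and the second to Tertikas and Zographopoulos \cite{TZ}. Neither constant can be increased. Weighted versions are treated by Ghoussoub and Moradifam \cite{GM} and by Caldiroli and Musina \cite{CM}.

On Riemannian Cartan-Hadamard manifolds, inequality (\ref{eucl-1}) is well understood; see Kombe and \"Ozaydin \cite{KO}, Yang, Su and Kong \cite{YSK}, Nguyen \cite{Nguyen}, and Farkas, Kaj\'ant\'o and Krist\'aly \cite{FKK}. Finer results on hyperbolic space are due to Berchio, Ganguly and Grillo \cite{BGG}.

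On a Finsler manifold the Laplace operator $\Lap$ is nonlinear, and Green's second identity is lost. Krist\'aly and Repov\v s \cite{KR} therefore worked in the class $C_{0,F}^\infty(M)$ of those $u\in C_0^\infty(M)$ whose {\it Green-deflection}
$$G_F(u)=\int_M\left[u^2\Lap(d^{-2})-d^{-2}\Lap(u^2)\right]\dV$$
is zero, where $d$ is the distance from a fixed point. In this class they extended (\ref{eucl-1}) for $n\geq5$, and (\ref{eucl-2}) for $n\geq 9$, to reversible Finsler-Hadamard manifolds with vanishing mean covariation. Yuan, Zhao and Shen \cite{YZS} treated nonreversible metrics and added further remainders, under the same type of constraint. A dimension restriction for (\ref{eucl-2}), namely $n\geq 8$, also appears in the method of Kaj\'ant\'o \cite{Kajanto}.

Our aim is to examine these two restrictions. We answer the two questions raised about them in \cite{KR}:
\begin{itemize}
\item It is conjectured in \cite[Remark 4.2]{KR} that the sharp Rellich inequality holds on all of $C_0^\infty(M)$ only if $F$ is Riemannian. We prove that it holds for a large, explicit class of non-Riemannian metrics.
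\item It is expected in \cite[Remark 4.1]{KR} that the dimension restriction in (\ref{eucl-2}) is an artifact of the proof. We show that (\ref{eucl-2}) fails on some Cartan-Hadamard manifolds when $n=5,6,7$, and we determine the optimal substitute.
\end{itemize}

We need some notation; see \S\ref{sect-2} for details. Let $F^*$ be the polar transform of $F$, ${\rm d}V_F$ the Busemann-Hausdorff measure and $g_y$ the fundamental tensor. The {\it uniformity constant}
$$\Lambda_F=\sup_{x\in M}\ \sup_{y,z,w\in T_xM\setminus\{0\}}\frac{g_y(w,w)}{g_z(w,w)}\in[1,\infty]$$
equals $1$ exactly for Riemannian metrics. For $c\leq 0$ and $r>0$ put $\Dc(r)=\sqrt{|c|}\,r\coth(\sqrt{|c|}\,r)-1$, with ${\bf D}_0=0$, and
$$\Rc(r)=\frac{n-1}{2}|c|r^2+\frac{(n-1)(n-3)}{4}\Dc(r)\big(2+\Dc(r)\big).$$
In the unweighted case, Theorems \ref{main-1}, \ref{main-2} and \ref{main-3} give the following.

\begin{theorem}\label{intro}
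Let $(M,F)$ be a reversible Finsler-Hadamard manifold of dimension $n\geq5$, with vanishing mean covariation and flag curvature at most $c\leq0$.
\begin{itemize}
\item[{\rm (a)}] Assume that $\Lambda_F\leq\frac{(n-2)^2}{4}$, or that $(M,F)$ is an arbitrary Minkowski space. Then every $u\in C_0^\infty(M)$ satisfies
$$\int_M(\Lap u)^2\dV\geq\int_M\left(\frac{n(n-4)}{4}+\Rc(d)\right)^2\frac{u^2}{d^4}\dV.$$
The constant $\frac{n(n-4)}4$ is sharp.
\item[{\rm (b)}] Assume that $\Lambda_F\leq\frac{(n-4)^2}{16}$. Then every $u\in C_0^\infty(M)$ satisfies
$$\int_M(\Lap u)^2\dV\geq\frac{n^2}{4}\int_M\frac{F^*(x,Du)^2}{d^2}\dV+\frac{n(n-1)(n-4)^2}{8}\int_M\Dc(d)\frac{u^2}{d^4}\dV.$$
The constant $\frac{n^2}{4}$ is sharp.
\item[{\rm (c)}] Let $5\leq n\leq 8$, with no condition on $\Lambda_F$. Then the inequality in {\rm (b)} holds for every $u\in C_{0,F}^\infty(M)$ with $4(n-4)$ in place of $\frac{n^2}{4}$. No larger constant is valid on all Riemannian Cartan-Hadamard manifolds of curvature at most $c$.
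\end{itemize}
\end{theorem}

\begin{remark}\rm
(i) For any given bound on $\Lambda_F$, the constraint $G_F(u)=0$ is thus superfluous in all sufficiently high dimensions. The case of non-flat manifolds with $\Lambda_F>(n-2)^2/4$ is not fully settled here; see Remark \ref{rem-open}.

(ii) In \cite[Theorem 3.1]{KR}, the coefficient of $u^2/d^4$ is $\mu^2+\mu(n-1)(n-2)\Dc$, where $\mu=n(n-4)/4$. By (\ref{R-prop}) below, the coefficient in (a) is at least $\mu^2+\mu n(n-1)\Dc+\Rc^2$. Moreover, the full weight in (a) tends to $(n-1)^4c^2/16$ as $d\to\infty$, while the earlier one tends to zero. This limit is the sharp constant in $\int(\Delta u)^2\geq C\int u^2$ on the hyperbolic space of curvature $c$; see \cite{BGG,FKK}.
\end{remark}

Section \ref{sect-2} collects the geometric tools and introduces an asymmetry constant for the Legendre transform. Section \ref{sect-3} contains the weighted inequalities and the counterexamples. Section \ref{sect-4} discusses consequences and the remaining question.

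\section{Preliminaries}\label{sect-2}

We follow the conventions of \cite{BCS,KR}. Throughout, $(M,F)$ is a reversible Finsler manifold of dimension $n\geq3$. For $y\in T_xM\setminus\{0\}$, the tensor $g_y$ is the Hessian of $\frac12F(x,\cdot)^2$ at $y$. The {\it Legendre transform} $J(y)=g_y(y,\cdot)$, with $J(0)=0$, is a bijection from $T_xM$ onto $T_x^*M$. It satisfies
$$F^*(x,J(y))=F(x,y),\qquad J(y)(y)=F(x,y)^2,\qquad J(sy)=sJ(y)\quad(s\in\mathbb R).$$
Its inverse is the differential of $\frac12F^*(x,\cdot)^2$, and the Hessian of the latter function at $J(y)$ is the inverse of $g_y$.

For distinct unit vectors $y,z\in T_xM$ one has $-1\leq J(y)(z)<1$. We may therefore define the {\it asymmetry constant}
$$\kappa_F=\sup\left\{\frac{1-J(y)(z)}{1-J(z)(y)}:\ x\in M,\ y,z\in T_xM,\ F(x,y)=F(x,z)=1,\ y\neq z\right\}.$$
Exchanging $y$ and $z$ shows that $\kappa_F\geq1$.

\begin{lemma}\label{lemma-kappa}
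One has $\kappa_F\leq\sqrt{\Lambda_F}$.
\end{lemma}

{\it Proof.} We may assume $k=\sqrt{\Lambda_F}<\infty$. If $z=-y$, the quotient equals $1$. Otherwise $\varphi(s)=\frac12F(x,y+s(z-y))^2$ is smooth on $[0,1]$, and $q\leq\varphi''\leq k^2q$ with $q=\min\varphi''>0$. Since $\varphi(0)=\varphi(1)$, Taylor's formula gives
$$1-J(y)(z)=-\varphi'(0)=\int_0^1(1-s)\varphi''\dd s,\qquad 1-J(z)(y)=\varphi'(1)=\int_0^1s\varphi''\dd s.$$
With $\sigma=1/(1+k)$ we conclude that
$$\int_0^1(1-s-ks)\varphi''\dd s=(1+k)\int_0^1(\sigma-s)\varphi''\dd s\leq\frac{(1+k)q}{2}\left[k^2\sigma^2-(1-\sigma)^2\right]=0.$$
\hfill$\square$

\begin{example}\label{example}\rm
Write $\xi=(\xi_1,\xi')\in\mathbb R\times\mathbb R^{n-1}$ and $Q(\xi)=\xi_1^4+|\xi'|^4$. For $\varepsilon>0$ define $F_\varepsilon$ through its polar transform,
$$F_\varepsilon^*(\xi)^2=|\xi|^2+\varepsilon\sqrt{Q(\xi)}.$$
The function $\frac12\sqrt Q$ is convex, being half the square of a norm. Its Hessian is at most $\frac14Q^{-1/2}{\rm Hess}\,Q\leq3I$. Hence $(\mathbb R^n,F_\varepsilon)$ is a reversible, non-Euclidean Minkowski space with $\Lambda_{F_\varepsilon}\leq1+3\varepsilon$.
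\end{example}

The {\it gradient} and the {\it Finsler-Laplace operator} are $\grad u=J^{-1}(Du)$ and $\Lap u={\rm div}(\grad u)$, the divergence being taken with respect to ${\rm d}V_F$. The map $J^{-1}$ is locally Lipschitz. So for $u\in C_0^\infty(M)$ the field $\grad u$ is Lipschitz with compact support, $\Lap u$ is bounded, and
\begin{equation}\label{Green}
\int_Mv\Lap u\dV=-\int_MDv(\grad u)\dV,\qquad v\in W^{1,1}_{\rm loc}(M).
\end{equation}

A {\it Finsler-Hadamard manifold} is a complete, simply connected Finsler manifold with flag curvature ${\bf K}\leq0$. Fix $x_0\in M$ and put $d=d_F(x_0,\cdot)$. Then $d$ is smooth on $M\setminus\{x_0\}$, and $F(x,\grad d)=1$ there. By reversibility, $\grad(\phi(d))=\phi'(d)\grad d$ for every smooth $\phi$. With $\omega_n$ the volume of the Euclidean unit ball, we also have (see \cite[\S2]{KR})
\begin{equation}\label{local}
\lim_{x\to x_0}d(x)\Lap d(x)=n-1,\qquad \lim_{r\to0}\frac{{\rm Vol}_F(\{d<r\})}{\omega_nr^n}=1.
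\end{equation}
We write ${\bf S}$ for the mean covariation, also called the $S$-curvature. It vanishes on Berwald spaces, in particular on Riemannian manifolds and Minkowski spaces \cite{Shen}. Put $\ct(r)=(1+\Dc(r))/r$.

\begin{theorem}\label{comparison} {\rm (Wu and Xin \cite[Theorem 5.1]{WX})} On a Finsler-Hadamard manifold with ${\bf S}=0$ and ${\bf K}\leq c\leq0$, one has $\Lap d\geq(n-1)\ct(d)$ on $M\setminus\{x_0\}$.
\end{theorem}

Finally, we record some one-variable facts. The partial fraction expansion
$$\Dc(r)=\sum_{j\geq1}\frac{2|c|r^2}{|c|r^2+j^2\pi^2}$$
gives $0\leq\Dc\leq|c|r^2/3$ and $0\leq r\Dc'\leq2\Dc$. It follows that
\begin{equation}\label{R-prop}
\Rc\geq\frac{n(n-1)}{2}\Dc,\qquad 0\leq r\Rc'\leq4\Rc.
\end{equation}
Since $\ct'=|c|-\ct^2$, the function $h(r)=\frac{n-1}{2}\ct(r)-\frac1{2r}$ satisfies
\begin{equation}\label{Riccati}
h\geq\frac{n-2}{2r},\qquad h'+(n-1)\ct h-h^2=\frac1{r^2}\left(\frac{(n-2)^2}{4}+\Rc\right).
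\end{equation}
The last expression is the Poincar\'e-Hardy weight of \cite{BGG}.

\section{Main results}\label{sect-3}

In this section $(M,F)$ is a reversible Finsler-Hadamard manifold with ${\bf S}=0$ and ${\bf K}\leq c\leq0$, and $4-n<\alpha<n$. We set
$$\gamma=\frac{n-4+\alpha}{2}>0,\qquad\beta=\frac{n-\alpha}{2}>0,\qquad\delta=2-\alpha=\beta-\gamma,\qquad\mu=\beta\gamma.$$
Note that $\beta+\gamma=n-2$, so $\mu=\frac14\left[(n-2)^2-\delta^2\right]$.

For $u\in C_0^\infty(M)$ write $|Du|_*=F^*(x,Du)$ and
$$N=\int_Md^\alpha(\Lap u)^2\dV,\qquad T=\int_Md^{\alpha-2}|Du|_*^2\dV,\qquad U=\int_Md^{\alpha-4}u^2\dV.$$
Our argument rests on comparing the two functions
$$A_u=|u||Du|_*+u\,Dd(\grad u),\qquad B_u=|u||Du|_*+u\,Du(\grad d),$$
which coincide in the Riemannian case. At a point where $u|Du|_*\neq0$, consider the unit vectors $y=\grad d$ and $z=-{\rm sgn}(u)\grad u/|Du|_*$. Then
$$A_u=|u||Du|_*\big(1-J(y)(z)\big),\qquad B_u=|u||Du|_*\big(1-J(z)(y)\big).$$
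Hence
\begin{equation}\label{AB}
A_u\geq0,\qquad B_u\geq0,\qquad\mbox{and}\qquad A_u\leq\kappa_FB_u\ \mbox{ if }\kappa_F<\infty.
\end{equation}
Since $\grad(u^2)=2u\grad u$, integration by parts turns the weighted Green-deflection of \cite{KR} into
\begin{equation}\label{deflection}
G_F^\alpha(u):=\int_M\left[u^2\Lap(d^{\alpha-2})-d^{\alpha-2}\Lap(u^2)\right]\dV=2\delta\int_Md^{\alpha-3}(B_u-A_u)\dV.
\end{equation}

The next lemma follows a familiar Riemannian scheme, that of testing with a radial multiple of $u$ and completing a square; compare \cite[Theorem 3.1]{FKK}. The new point is to keep the term $B_u$, which is discarded in the proof of Hardy's inequality in \cite{KR}. It will absorb the Green-deflection. Inside integrals, functions of $r$ are evaluated at $r=d(x)$.

\begin{lemma}\label{lemma-main}
Let $W,\zeta\in C^1(0,\infty)$ be positive, and suppose that $W$, $rW'$, $r\zeta$ and $r^2\zeta'$ are $O(r^{\alpha-2})$ as $r\to0$. Then, for every $u\in C_0^\infty(M)$,
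\begin{equation}\label{id-1}
-\int_MWu\Lap u\dV=\int_M\left[W|Du|_*^2+W'\big(A_u-|u||Du|_*\big)\right]\dV,
\end{equation}
\begin{equation}\label{id-2}
2\int_M\zeta\big(|u||Du|_*-B_u\big)\dV\geq\int_M\big(\zeta'+(n-1)\ct\zeta\big)u^2\dV,
\end{equation}
\begin{eqnarray}\label{id-3}
-\int_MWu\Lap u\dV&\geq&\int_M\frac{W}{d^2}\left[\frac{(n-2)^2}{4}+\Rc-\frac14\Big(\frac{d\,W'}{W}\Big)^2\right]u^2\dV\nonumber\\
&&+\int_M\Big(W'A_u+\frac{n-2}{d}WB_u\Big)\dV.
\end{eqnarray}
\end{lemma}

{\it Proof.} All integrals converge, because $\alpha-4>-n$. Identity (\ref{id-1}) is (\ref{Green}) with $v=W(d)u$. Next, on $M\setminus\{x_0\}$ we have
$${\rm div}(u^2\zeta\grad d)=2\zeta\big(B_u-|u||Du|_*\big)+(\zeta'+\zeta\Lap d)u^2.$$
The integral of this divergence is zero, since cutting off at distance $\epsilon$ from $x_0$ causes an error $O(\epsilon^{2\gamma})$. Theorem \ref{comparison} now gives (\ref{id-2}).

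Combine (\ref{id-1}) with (\ref{id-2}) for $\zeta=Wh$. We find that $-\int_MWu\Lap u\dV$ is at least the integral of
$$W|Du|_*^2-(W'+2Wh)|u||Du|_*+\big((Wh)'+(n-1)\ct Wh\big)u^2+W'A_u+2WhB_u.$$
The sum of the first two terms is at least $-W\big(h+\frac{W'}{2W}\big)^2u^2$. The resulting coefficient of $u^2$ is
$$W\big(h'+(n-1)\ct h-h^2\big)-\frac{(W')^2}{4W}.$$
Thus (\ref{id-3}) follows from (\ref{Riccati}) and $B_u\geq0$. \hfill$\square$

\begin{theorem}\label{main-1} {\rm (Rellich inequality I)} Suppose that
\begin{equation}\label{cond-1}
\alpha\geq2\qquad\mbox{or}\qquad\kappa_F\leq\frac{n-2}{2-\alpha}.
\end{equation}
Then every $u\in C_0^\infty(M)$ satisfies
\begin{equation}\label{Rellich-1}
\int_Md^\alpha(\Lap u)^2\dV\geq\int_Md^{\alpha-4}\big(\mu^2+2\mu\Rc(d)\big)u^2\dV,
\end{equation}
and for $\alpha\leq0$ the factor $\mu^2+2\mu\Rc$ can be replaced by $(\mu+\Rc)^2$. Without assumption {\rm (\ref{cond-1})}, inequality {\rm (\ref{Rellich-1})} holds whenever $G_F^\alpha(u)\geq0$. In all cases the constant $\mu^2=\frac{(n-4+\alpha)^2(n-\alpha)^2}{16}$ is sharp.
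\end{theorem}

{\it Proof.} Let $P=\mu$ or, if $\alpha\leq0$, let $P=\mu+\Rc$. Put $W=r^{\alpha-2}P$. Expanding $d^\alpha(\Lap u+Pu/d^2)^2\geq0$ gives
\begin{equation}\label{square}
N\geq-2\int_MWu\Lap u\dV-\int_Md^{\alpha-4}P^2u^2\dV.
\end{equation}
We have $rW'/W=rP'/P-\delta$. For the first choice of $P$ this equals $-\delta$. For the second, $\delta\geq2$, and (\ref{R-prop}) gives $0\leq rP'/P\leq4\leq2\delta$. In both cases
$$\frac{rW'}{W}\geq-\delta,\qquad\Big|\frac{rW'}{W}\Big|\leq|\delta|.$$
Therefore (\ref{id-3}) yields
$$-\int_MWu\Lap u\dV\geq\int_Md^{\alpha-4}P(\mu+\Rc)u^2\dV+\int_M\frac Wd\big((n-2)B_u-\delta A_u\big)\dV.$$
Under (\ref{cond-1}), the last integrand is non-negative by (\ref{AB}). If $P=\mu$, then by (\ref{deflection}) the last integral equals
$$2\mu\gamma\int_Md^{\alpha-3}B_u\dV+\frac\mu2G_F^\alpha(u),$$
so it is also non-negative whenever $G_F^\alpha(u)\geq0$. In either situation (\ref{square}) gives
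$$N\geq\int_Md^{\alpha-4}\big(2P(\mu+\Rc)-P^2\big)u^2\dV,$$
which contains all the stated inequalities.

For sharpness, fix $\chi\in C_0^\infty(-2,-1)\setminus\{0\}$ and put $u_L=d^{-\gamma}\chi(L^{-1}\ln d)$. This function is smooth and radial, so $A_{u_L}=B_{u_L}$ and $G_F^\alpha(u_L)=0$. Its support shrinks to $x_0$ as $L\to\infty$. By (\ref{local}), uniformly on this support,
$$d^{\gamma+2}\Lap u_L=-\mu\chi(L^{-1}\ln d)+o(1),\qquad d^{\gamma+1}|Du_L|_*=\gamma|\chi(L^{-1}\ln d)|+o(1).$$
For any $\phi\in C_0^\infty(-\infty,0)$, relation (\ref{local}) also gives
$$\int_M\frac{\phi(L^{-1}\ln d)}{d^n}\dV=-\int_0^\infty\Big(\frac{\phi(L^{-1}\ln r)}{r^n}\Big)'{\rm Vol}_F(\{d<r\})\dd r=n\omega_nL\int_{\mathbb R}\phi\dd s+o(L).$$
In particular, the integral of $d^{-n}$ over the support of $u_L$ is $O(L)$. Since $\alpha-4-2\gamma=-n$, we obtain along $u_L$ that
\begin{equation}\label{limits}
N/U\to\mu^2,\qquad T/U\to\gamma^2.
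\end{equation}
The first limit completes the proof. \hfill$\square$\\

We turn to the inequality with a gradient term. Observe that $\gamma\geq\delta$ is equivalent to $n-8+3\alpha\geq0$, and define
$$C_{n,\alpha}=\begin{cases}\beta^2=\frac{(n-\alpha)^2}{4}&\mbox{if }n-8+3\alpha\geq0,\\[1mm] 4\gamma\delta=2(n-4+\alpha)(2-\alpha)&\mbox{if }n-8+3\alpha<0.\end{cases}$$
In the second case $C_{n,\alpha}<(\gamma+\delta)^2=\beta^2$.

\begin{theorem}\label{main-2} {\rm (Rellich inequality II)} If $\alpha\geq2$ or $\kappa_F\leq\frac{n-4+\alpha}{2(2-\alpha)}$, then every $u\in C_0^\infty(M)$ satisfies
\begin{equation}\label{Rellich-2}
\int_Md^\alpha(\Lap u)^2\dV\geq C_{n,\alpha}\int_Md^{\alpha-2}|Du|_*^2\dV+(n-1)\beta\gamma^2\int_Md^{\alpha-4}\Dc(d)u^2\dV.
\end{equation}
Without this assumption, {\rm (\ref{Rellich-2})} holds whenever $G_F^\alpha(u)\geq0$. The constant $C_{n,\alpha}$ is optimal in the following sense.
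\begin{itemize}
\item[{\rm (a)}] If $n-8+3\alpha\geq0$, it is sharp on every $(M,F)$.
\item[{\rm (b)}] If $n-8+3\alpha<0$, it is sharp on some Riemannian Cartan-Hadamard manifold. Moreover, for each $c<0$, no larger constant is valid on all such manifolds with ${\bf K}\leq c$.
\end{itemize}
\end{theorem}

{\it Proof.} Put
$$E=-\int_Md^{\alpha-2}u\Lap u\dV,\qquad Y=\int_Md^{\alpha-3}|u||Du|_*\dV,\qquad Z=\frac{n-1}2\int_Md^{\alpha-4}\Dc u^2\dV,$$
and let $\mathcal A$ and $\mathcal B$ be the integrals of $d^{\alpha-3}A_u$ and $d^{\alpha-3}B_u$. Lemma \ref{lemma-main}, with $W=r^{\alpha-2}$ and $\zeta=r^{\alpha-3}$, gives
\begin{equation}\label{scalar}
E=T+\delta Y-\delta\mathcal A,\qquad Y-\mathcal B\geq\gamma U+Z.
\end{equation}
As in (\ref{square}), $N\geq2\lambda E-\lambda^2U$ for every $\lambda>0$.

{\it Case $\gamma\geq\delta$.} The first assumption of the theorem always leads to this case, because $\kappa_F\geq1$. By (\ref{AB}) it implies $\delta\mathcal A\leq\gamma\mathcal B$. If instead $G_F^\alpha(u)\geq0$, then (\ref{deflection}) gives $\delta\mathcal A\leq\delta\mathcal B\leq\gamma\mathcal B$ as well. Hence, by (\ref{scalar}),
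$$E\geq T-(\gamma-\delta)Y+\gamma^2U+\gamma Z.$$
Take $\lambda=\beta\gamma$ and use $2\gamma-\beta=\gamma-\delta$. We obtain
$$N\geq\beta^2T+\beta(\gamma-\delta)\big(T-2\gamma Y+\gamma^2U\big)+2\beta\gamma^2Z.$$
Since $T-2\gamma Y+\gamma^2U=\int_Md^{\alpha-4}(d\,|Du|_*-\gamma|u|)^2\dV\geq0$, this proves (\ref{Rellich-2}). Assertion (a) follows from (\ref{limits}).

{\it Case $\gamma<\delta$.} Here $G_F^\alpha(u)\geq0$, so $\delta\mathcal A\leq\delta\mathcal B$, and (\ref{scalar}) gives $E\geq T+\gamma\delta U+\delta Z$. With $\lambda=2\gamma\delta$ we get
$$N\geq4\gamma\delta\,T+4\gamma\delta^2Z.$$
This implies (\ref{Rellich-2}), since $\beta<2\delta$ and $\gamma<\delta$.

It remains to prove (b). In $\mathbb R^n$, the best constant depends on the spectrum of the unit sphere; see \cite{TZ,GM,CM}. We use negative curvature to move an eigenvalue to the least favorable position. Let $\Theta$ be a spherical harmonic on $\mathbb S^{n-1}$ with eigenvalue $\nu>\gamma(\delta-\gamma)$, and define $a>1$ by
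$$\nu/a^2=\gamma(\delta-\gamma).$$
Choose a smooth convex function $\psi$ on $[0,\infty)$ with $\psi(r)=r$ near $0$ and $\psi'(r)=a$ for $r\geq1$. Equip $\mathbb R^n$ with the complete metric ${\rm d}r^2+\psi(r)^2g_{\mathbb S^{n-1}}$. Its sectional curvatures are convex combinations of $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$, so this is a Cartan-Hadamard manifold. Taking $x_0$ to be the origin, we have $d=r$.

Fix $\chi\in C_0^\infty(1,2)\setminus\{0\}$ and put $v_L=r^{-\gamma}\chi(L^{-1}\ln r)\Theta$. As $r\to\infty$, one has $\psi/r\to a$ and $r\psi'/\psi\to1$. Thus, uniformly on the support of $v_L$ as $L\to\infty$,
$$r^{\gamma+2}\Delta v_L=-\Big(\mu+\frac\nu{a^2}\Big)\chi\Theta+o(1),\qquad r^{2\gamma+2}|\nabla v_L|^2=\chi^2\Big(\gamma^2\Theta^2+\frac{|\nabla_{\mathbb S^{n-1}}\Theta|^2}{a^2}\Big)+o(1).$$
On this support the volume density is $(a^{n-1}+o(1))r^{n-1}$. Integrating, we find along $v_L$ that
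$$\frac NT\to\frac{(\mu+\nu/a^2)^2}{\gamma^2+\nu/a^2}=\frac{(2\gamma\delta)^2}{\gamma\delta}=4\gamma\delta.$$

For $c<0$, let $\eta>0$ and replace $\psi$ by the solution of
$$\psi_\eta''=(\psi''/\psi+\eta)\psi_\eta,\qquad\psi_\eta(0)=0,\qquad\psi_\eta'(0)=1.$$
Near $0$ this is $\eta^{-1/2}\sinh(\eta^{1/2}r)$, so the new metric is smooth. We have $\psi_\eta''\geq\eta\psi_\eta$, and hence $\psi_\eta'^2-\eta\psi_\eta^2\geq1$. The new curvature is therefore at most $-\eta$. For fixed $L$, the quotient $N/T$ of $v_L$ converges to its previous value as $\eta\to0$. Multiplying the metric by $\eta/|c|$ leaves this quotient unchanged and gives ${\bf K}\leq c$. \hfill$\square$\\

On Minkowski spaces the sign of $\alpha$ plays a role. For $\alpha\geq0$, convex symmetrization makes (\ref{cond-1}) unnecessary. For $\alpha<0$, some condition is needed.

\begin{theorem}\label{main-3} {\rm (Minkowski spaces)}
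\begin{itemize}
\item[{\rm (a)}] If $\alpha\geq0$, then on every reversible Minkowski space $(\mathbb R^n,F)$,
\begin{equation}\label{Rellich-M}
\int_{\mathbb R^n}d^\alpha(\Lap u)^2\dV\geq\mu^2\int_{\mathbb R^n}d^{\alpha-4}u^2\dV\qquad\mbox{for all }u\in C_0^\infty(\mathbb R^n).
\end{equation}
\item[{\rm (b)}] Fix $\varepsilon>0$ and $\gamma>1/\varepsilon$. For all sufficiently large $n$, inequality {\rm (\ref{Rellich-M})} with $\alpha=4-n+2\gamma$ is false on the space $(\mathbb R^n,F_\varepsilon)$ of Example {\rm \ref{example}}.
\end{itemize}
\end{theorem}

{\it Proof.} We take $x_0=0$. Then $d=F$, and ${\rm d}V_F$ is a constant multiple of the Lebesgue measure.

(a) By Theorem \ref{main-1} we may assume $0\leq\alpha<2$. For a bounded, compactly supported function $v$, let $v^\star$ be the non-increasing function on $(0,\infty)$ such that $v^\star(d)$ is equimeasurable with $|v|$. Let $f=-\Lap u$, and let $\{d<\rho\}$ contain the support of $u$. The comparison theorem of Alvino, Ferone, Trombetti and Lions \cite[Section 4]{AFTL} states that $u^\star(d)$ is at most the solution of $-\Lap v=f^\star(d)$ in $\{d<\rho\}$ with zero boundary values. That is, for $r<\rho$,
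$$u^\star(r)\leq\int_r^\rho s^{1-n}\int_0^sf^\star(\sigma)\sigma^{n-1}\dd\sigma\dd s\leq r^2\int_1^\infty\!\!\int_0^1ab^{n-1}f^\star(abr)\dd b\dd a.$$
Let $\|\cdot\|$ be the norm of $L^2((0,\infty),r^{n-1+\alpha}{\rm d}r)$, so that $\|f^\star(ab\,\cdot)\|=(ab)^{-\gamma-2}\|f^\star\|$. Minkowski's integral inequality gives
$$\|r^{-2}u^\star\|\leq\|f^\star\|\int_1^\infty a^{-\gamma-1}\dd a\int_0^1b^{\beta-1}\dd b=\frac{\|f^\star\|}{\mu}.$$
The weight $r^{\alpha-4}$ is decreasing and the weight $r^\alpha$ is non-decreasing. By the Hardy-Littlewood rearrangement inequality, $U\leq n\omega_n\|r^{-2}u^\star\|^2$ and $n\omega_n\|f^\star\|^2\leq N$. This proves (\ref{Rellich-M}).

(b) Write $x=(x_1,x')$ and $r=|x'|$. By rotational symmetry $F_\varepsilon(x)=\ell(x_1,r)$, where $\ell$ is a planar norm independent of $n$. From $(1+\varepsilon)|\xi'|^2\leq F_\varepsilon^*(\xi)^2\leq(1+\varepsilon)|\xi|^2$ we get
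\begin{equation}\label{ell}
\ell(0,1)=(1+\varepsilon)^{-1/2},\qquad\ell(s,1)\geq\ell(0,1)\sqrt{1+s^2}.
\end{equation}
Consider $w=x_1|x|^{-\gamma-1}$. Its partial derivatives
$$w_1=(r^2-\gamma x_1^2)|x|^{-\gamma-3},\qquad w_r=-(\gamma+1)x_1r|x|^{-\gamma-3}$$
have no common zero. The axial and radial components of $\grad w$ are
$$X_i=w_i\left(1+\frac{\varepsilon w_i^2}{\sqrt{w_1^4+w_r^4}}\right),\qquad i\in\{1,r\}.$$
Hence $\Lap w=\Phi+(n-2)\Psi$, where $\Phi=\partial_1X_1+\partial_rX_r$ and $\Psi=X_r/r$. As functions of $(x_1,r)\in\mathbb R^2\setminus\{0\}$, both $\Phi$ and $\Psi$ are smooth, odd in $x_1$, homogeneous of degree $-\gamma-2$, and independent of $n$. Therefore
$$p(s)=\Phi(s,1)/s,\qquad q(s)=\Psi(s,1)/s$$
are bounded continuous functions on $\mathbb R$, and $q(0)=-(\gamma+1)$.

Let $\theta$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define the test functions $w^{(k)}=w\,\theta(|x|)\big(1-\theta(2^k|x|)\big)$. For $w$, the integrands of $N$ and $U$ are homogeneous of degree $-n$. By scaling, the two shells where the cutoffs vary contribute amounts independent of $k$. The region between them contributes $(k-1)\ln2$ times the corresponding integrals over $\mathbb S^{n-1}$.

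For a function $H(x_1,r)$ homogeneous of degree $-n$, the substitution $s=x_1/r$ gives $\int_{\mathbb S^{n-1}}H=|\mathbb S^{n-2}|\int_{\mathbb R}H(s,1)\dd s$. So, as $k\to\infty$, the quotient $N/U$ of $w^{(k)}$ tends to
$$I_n=\frac{\int_{\mathbb R}\big(p+(n-2)q\big)^2\dd\pi_n}{\int_{\mathbb R}(1+s^2)^{-\gamma-1}\ell(s,1)^{-4}\dd\pi_n}.$$
Here $n$ is so large that $\alpha<-3$, and $\pi_n$ is the probability measure proportional to $s^2\ell(s,1)^\alpha\dd s$.

As $n\to\infty$ we have $\alpha\to-\infty$. By (\ref{ell}) and the continuity of $\ell$, the measures $\pi_n$ converge weakly to the Dirac mass at $0$. Consequently,
$$\lim_{n\to\infty}\frac{I_n}{n^2}=\frac{(\gamma+1)^2}{(1+\varepsilon)^2}<\gamma^2=\lim_{n\to\infty}\frac{\mu^2}{n^2},$$
where the strict inequality is equivalent to $\varepsilon\gamma>1$. Thus $I_n<\mu^2$ for large $n$. \hfill$\square$\\

{\it Proof of Theorem \ref{intro}.} For $\alpha=0$ we have $\gamma=\frac{n-4}2$, $\beta=\frac n2$ and $\delta=2$. By Lemma \ref{lemma-kappa}, the bounds on $\Lambda_F$ in (a) and (b) give $\kappa_F\leq\frac{n-2}{2}$ and $\kappa_F\leq\frac{n-4}{4}$, respectively. Part (a) follows from Theorems \ref{main-1} and \ref{main-3}(a), since $c=0$ on a Minkowski space. Parts (b) and (c) follow from Theorem \ref{main-2}, since $C_{n,0}=\frac{n^2}4$ for $n\geq8$ and $C_{n,0}=4(n-4)$ for $5\leq n\leq8$. \hfill$\square$

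\section{Concluding remarks and questions}\label{sect-4}

\begin{remark}\rm [{\it Failure of rigidity}]
The conjecture in \cite[Remark 4.2]{KR} is false for every pair $(n,\alpha)$ for which it was posed, that is, for $4-n<\alpha<2$. Indeed, in this range $\frac{n-2}{2-\alpha}>1$. So for small $\varepsilon$ the non-Euclidean space $(\mathbb R^n,F_\varepsilon)$ satisfies (\ref{cond-1}), and the infimum of $N/U$ over all of $C_0^\infty(\mathbb R^n)\setminus\{0\}$ equals $\mu^2$.

A weak form of rigidity does survive. By Theorem \ref{main-3}(b), no bound $\Lambda_F\leq\Lambda$ with $\Lambda>1$ suffices for all dimensions and weights at once.
\end{remark}

\begin{remark}\rm [{\it The dimension threshold}]
By Theorem \ref{main-2}, the constant $\frac{(n-\alpha)^2}{4}$ is valid on all Riemannian Cartan-Hadamard manifolds if and only if $n-8+3\alpha\geq0$. For $\alpha=0$ and $n=5,6,7$, the optimal constants are $4,8,12$, against the Euclidean values $\frac{25}4,9,\frac{49}4$. Thus negative curvature always helps in (\ref{eucl-1}), but in these dimensions it can destroy (\ref{eucl-2}).
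\end{remark}

\begin{remark}\label{rem-open}\rm [{\it Large asymmetry}]
With no bound on $\kappa_F$, we still have $A_u\leq2|u||Du|_*$. For $\alpha=0$, relation (\ref{scalar}) and the Cauchy-Schwarz inequality then give
$$\sqrt{NU}\geq E\geq T-2\sqrt{TU},\qquad\gamma U\leq Y\leq\sqrt{TU}.$$
Hence, on every manifold as in Theorem \ref{intro} with $n\geq9$, and for every $u\in C_0^\infty(M)$,
$$\int_M(\Lap u)^2\dV\geq\frac{(n-8)^2}{4}\int_M\frac{F^*(x,Du)^2}{d^2}\dV\geq\frac{(n-8)^2(n-4)^2}{16}\int_M\frac{u^2}{d^4}\dV.$$
We do not know whether the Euclidean constant $\frac{n^2(n-4)^2}{16}$ remains valid for all test functions on every non-flat manifold of this kind with $\kappa_F>\frac{n-2}{2}$. The counterexample of Theorem \ref{main-3}(b) does not decide this, since it requires a negative exponent $\alpha$.
\end{remark}

\end{document}
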